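\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{{\sf M}}
\newcommand{\W}{{\sf W}}
\newcommand{\dd}{{\sf d}}
\newcommand{\JJ}{{\sf J}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
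\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bfseries The Intrinsic Metric of the\\ Multidimensional Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over each closed Riemannian manifold $\M$, Sturm has constructed a $\cP(\M)$-valued diffusion which is symmetric for the entropic measure $\PP^\beta$. Its Dirichlet form arises by relaxation, so it is not evident how much of the Wasserstein geometry the process retains. For every dimension $n\ge2$ and every $\beta>0$ we prove:
\begin{itemize}
\item on spheres and on real, complex and quaternionic projective spaces, the intrinsic metric of the process is exactly $\W_2$, and the Sobolev-to-Lipschitz property and Varadhan's formula hold;
\item on each manifold of positive sectional curvature, the same is true in a neighborhood of the volume measure;
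\item the process is non-degenerate as soon as the sectional curvatures are positive at a single point.
\end{itemize}
We also confirm Sturm's conjecture on the conjugation regularity of closed manifolds.
\end{abstract}

\section{Introduction}

\paragraph{(a)}
Let $\M$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with distance $\dd$ and normalized volume $\mm$, and fix $\beta>0$. The \emph{entropic measure} $\PP^\beta$ on $\cP(\M)$ is the image of the Dirichlet--Ferguson measure $\Q^\beta$ under the conjugation map of optimal transport \cite{RS09,St11}. It plays the role of a Gibbs measure for the Boltzmann entropy. Sturm \cite{St24} defines the \emph{Wasserstein Dirichlet form} $(\cE_\W,\cF_\W)$ by relaxing the energy
$$\frac12\int_{\cP(\M)}\|\nabla_\W f\|^2\,d\PP^\beta$$
of cylinder functions in $L^2(\PP^\beta)$. This form is regular and strongly local, and $\cE_\W(f)=\frac12\int\Gamma_\W(f)\,d\PP^\beta$. Its Markov process $\big((\rho_t)_{t\ge0},(\mathbf P_\mu)_{\mu}\big)$ is the \emph{Wasserstein diffusion}.

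The geometry which this process sees is described by the intrinsic metric
$$\dd_\W(\mu,\mu'):=\sup\big\{f(\mu)-f(\mu'):\ f\in\cF_\W\text{ continuous},\ \Gamma_\W(f)\le1\big\}.$$
In dimension one, von Renesse and Sturm \cite[Cor.~7.29]{RS09} proved that $\dd_\W=\W_2$, which justifies the name of the process. For $n\ge2$, the construction only gives $\dd_\W\ge\W_2$, since relaxation may destroy part or all of the energy. It is shown in \cite{St24} that $\cE_\W\not\equiv0$ on spheres and tori. The proof moves measures by isometries, that is, within finite-dimensional orbits, and does not even show that $\dd_\W$ is finite.

Our main result identifies the metric. By a \emph{model space} we mean a round sphere or a real, complex or quaternionic projective space with its standard metric.

\begin{theorem}\label{main}
Let $\M$ be a model space. A function $f\in L^2(\PP^\beta)$ satisfies $f\in\cF_\W$ and $\Gamma_\W(f)\le1$ if and only if it has a version which is $1$-Lipschitz w.r.t.~$\W_2$. In particular,
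$$\dd_\W=\W_2 .$$
\end{theorem}

The first assertion is known as the \emph{Sobolev-to-Lipschitz property}. It determines the short-time behavior of the process between arbitrary sets of positive measure.

\begin{theorem}\label{varadhan}
Let $\M$ be a model space. For all Borel sets $A_0,A_1\subset\cP(\M)$ of positive $\PP^\beta$-measure,
\begin{equation}\label{eq-var}
\lim_{t\to0}\ t\log\int_{A_0}\mathbf P_\mu\{\rho_t\in A_1\}\,d\PP^\beta(\mu)=-\frac12\ \essinf_{(\mu,\mu')\in A_0\times A_1}\W_2^2(\mu,\mu').
\end{equation}
\end{theorem}

The essential infimum refers to $\PP^\beta\otimes\PP^\beta$. For open sets it is the ordinary infimum.

\paragraph{(b)}
Our proofs rest on curvature rather than on symmetry. They therefore apply also to manifolds without any isometries. Balls in $(\cP(\M),\W_2)$ are denoted by $\BB_\delta(\mu)$.

\begin{theorem}\label{local}
Let $\M$ have positive sectional curvature. Then there is $\delta>0$, independent of $\beta$, such that every $f\in\cF_\W$ with $\Gamma_\W(f)\le1$ has a version which is $1$-Lipschitz on $\BB_\delta(\mm)$. On this ball $\dd_\W=\W_2$, and \eqref{eq-var} holds for all its Borel subsets $A_0,A_1$ of positive measure.
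\end{theorem}

By the large deviation principle of \cite{St24}, the mass outside this ball decays exponentially as $\beta\to\infty$. For non-degeneracy, which is Question 4.12 of \cite{St24}, much less is needed.

\begin{theorem}\label{moves}
If all sectional curvatures at some point of $\M$ are positive, then $\cE_\W\not\equiv0$.
\end{theorem}

This covers every closed hypersurface of $\R^{n+1}$ and, on any closed manifold, a $C^2$-open and $C^1$-dense set of metrics. Flat and negatively curved manifolds are not covered by these four theorems. Our last result needs no curvature assumption. It settles Conjecture 2.16 of \cite{St24}.

\begin{theorem}\label{conj}
Conjugation regularity holds on all closed Riemannian manifolds. Hence $\PP^\beta$-a.e.~$\mu$ is atomless and its support has volume zero.
\end{theorem}

\paragraph{(c)}
The main step is Theorem \ref{shadow}. It approximates a given smooth curve in $\cP(\M)$, with almost the same action, by a random curve whose marginals have bounded densities w.r.t.~$\PP^\beta$.

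To construct it, we factor the Lagrangian flow of the given curve into optimal maps and volume preserving diffeomorphisms $\Phi_t$. We let $\Phi_t$ carry along the atoms of the conjugate measure, which leaves $\Q^\beta$ invariant. At finitely many heavy atoms we prescribe the value of the potential, and the weights of the infinitely many light atoms are kept fixed. This is an obstacle problem (Section 2), and the law of its solution is easy to control (Section 3).

The difficulty is that no Lipschitz bound for the conjugation map is available, so the resulting curve might have infinite length. We show that positive curvature makes an exponential of the potential \emph{almost concave in time} (Sections 4 and 5). The potential is always semiconvex in space, and these two one-sided bounds force its mixed space-time derivative to be small in $L^2$. Closability of the pre-Dirichlet form is neither used nor asserted.

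\section{Cells and Conjugate Measures}

\subsection{Notation}

Put $\cc:=\frac12\dd^2$. For a continuous function $\psi$ on $\M$ let
$$\psi^\cc(x):=-\min_y\big[\psi(y)+\cc(x,y)\big],\qquad \Theta_\psi(x,y):=\psi^\cc(x)+\psi(y)+\cc(x,y)\ge0 .$$
The \emph{cell} of $y$ is the compact set
$$U_\psi(y):=\{x:\Theta_\psi(x,y)=0\}=\{x:\ y\text{ minimizes }\psi+\cc(x,\cdot)\}.$$
The function $\psi$ is $\cc$-convex, briefly $\psi\in\K$, if and only if no cell is empty. We use the following standard facts, see \cite{Mc} and \cite[Section 2]{St24}.
\begin{itemize}
\item The functions in $\K$ are uniformly Lipschitz and uniformly semiconvex. If $\psi\in\K$ is differentiable at $y$, then $U_\psi(y)=\{\exp_y\nabla\psi(y)\}$. If $\psi^\cc$ is differentiable at $x$, then $x$ lies only in the cell of $T_\psi x:=\exp_x\nabla\psi^\cc(x)$.
\item The measures
$$\mu_\psi:=\exp(\nabla\psi)_*\mm,\qquad\nu_\psi:=(T_\psi)_*\mm$$
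are conjugate to each other: $\mu_\psi=\nu_\psi^\cc$. Both $\psi\mapsto\mu_\psi$ and $\psi\mapsto\nu_\psi$ are homeomorphisms from $\K/\R$, with the uniform topology, onto $\cP(\M)$. Moreover $\nu_\psi(\{y\})=\mm(U_\psi(y))$.
\item $\frac12\W_2^2(\mm,\nu)\ge-\int\psi^\cc d\mm-\int\psi\,d\nu$, with equality for $\nu=\nu_\psi$.
\end{itemize}
Whenever two functions $\psi,\psi'\in\K$ are compared, we write
$$v:=\psi'-\psi,\qquad h:=\psi^\cc-(\psi')^\cc .$$
Then $\Theta_{\psi'}(x,y)-\Theta_\psi(x,y)=v(y)-h(x)$, and so
\begin{equation}\label{hv}
h\le v(y)\ \text{ on }U_\psi(y),\qquad h\ge v(y)\ \text{ on }U_{\psi'}(y).
\end{equation}
For $\eta\in(0,\infty]$ we set $\K_\eta:=\{\psi\in\K:\osc\psi<\eta\}$ and $\cP_\eta:=\{\mu_\psi:\psi\in\K_\eta\}$. The latter is an open neighborhood of $\mm$. Constants $C$ may change from line to line.

\subsection{Conjugation Regularity}

In \cite{St24}, $\M$ is called \emph{conjugation regular} if the following holds. Whenever $\psi\in\K$ and $\nu_\psi(\{z\})\ge\lambda\in(0,1)$, there is an open set $O$ with $\mm(O)=\lambda$, $T_\psi\equiv z$ on $O$, and $\mu_\psi(O)=0$.

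\begin{proof}[Proof of Theorem \ref{conj}]
(i) Put $U:=U_\psi(z)$. We claim that $\mm(\partial U)=0$. Let $x_0\in\partial U$ lie outside the cut locus of $z$, which is a closed null set. Choose $x_k\notin U$ with $x_k\to x_0$, and $y_k\neq z$ with $x_k\in U_\psi(y_k)$. The functions $V_k:=\cc(\cdot,y_k)-\cc(\cdot,z)$ satisfy
$$V_k(x)\ge\psi(z)-\psi(y_k)\ge V_k(x_k)\qquad\forall x\in U .$$
Along a subsequence $y_k\to y$.

If $y\ne z$, then $V_k\to V:=\cc(\cdot,y)-\cc(\cdot,z)$ uniformly. This function has the non-zero supergradient $\exp_{x_0}^{-1}z-q$ at $x_0$, where $q$ is any shortest vector with $\exp_{x_0}q=y$. If $y=z$, write $y_k=\exp_z(\tau_ke_k)$ with $\tau_k\downarrow0$ and, along a further subsequence, unit vectors $e_k\to e$. Then $V_k/\tau_k\to V:=-\langle\exp_z^{-1}(\cdot),e\rangle$ uniformly near $x_0$, and $\nabla V(x_0)\ne0$.

In both cases $V\ge V(x_0)$ on $U$ near $x_0$. Hence the upper density of $U$ at $x_0$ is at most $\frac12$. Since $\partial U\subset U$, the claim follows from Lebesgue's density theorem.

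(ii) Let $O'$ be the interior of $U$ minus the cut locus of $z$. Then $\mm(O')\ge\lambda$. On $O'$ the function $\psi^\cc=-\cc(\cdot,z)-\psi(z)$ is smooth, so $O'$ meets no other cell. Thus $T_\psi\equiv z$ on $O'$ and $\mu_\psi(O')\le\mm(\{z\})=0$. Now take $O:=O'\cap B_l(z)$ with a suitable radius $l$. The assertion on $\PP^\beta$ follows by \cite[Thm.~3.4]{St24}.
\end{proof}

\subsection{An Obstacle Problem}

Let $z\in\M^N$, $a\in\R^N$ and a measure $\sigma\ge0$ on $\M$ of mass $s\in[0,1)$ be given.

\begin{definition}
A function $\psi\in\K$ is a \emph{subsolution} for $(z,a,\sigma)$ if $\psi(z_i)\le a_i$ for all $i$ and $\nu_\psi\ge\sigma$. It is a \emph{solution} if in addition there are weights $\lambda_i\ge0$ with
$$\nu_\psi=\sigma+\sum_{i=1}^N\lambda_i\delta_{z_i},\qquad \psi(z_i)=a_i\ \text{ whenever }\lambda_i>0 .$$
\end{definition}

\begin{proposition}\label{obstacle}
There is a unique solution $\psi[z,a,\sigma]$, and it is the largest subsolution. It is increasing in $a$, and
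\begin{equation}\label{contr}
\big\|\psi[z,a,\sigma]-\psi[z,a',\sigma]\big\|_\infty\le|a-a'|_\infty .
\end{equation}
It depends continuously on $(z,a,\sigma)$, and so do the weights as long as the $z_i$ are distinct.
\end{proposition}

\begin{proof}
(i) Let $\lambda$ minimize $\frac12\W_2^2(\mm,\sigma+\sum\lambda_i\delta_{z_i})+\sum a_i\lambda_i$ on the simplex $\{\lambda_i\ge0,\ \sum\lambda_i=1-s\}$. Given another point $\lambda'$ of the simplex, choose $\psi_\tau\in\K$ such that $\nu_{\psi_\tau}$ has the weights $\lambda+\tau(\lambda'-\lambda)$. Duality and minimality give
$$\sum_i\big(a_i-\psi_\tau(z_i)\big)(\lambda_i'-\lambda_i)\ge0$$
for $\tau\in(0,1]$, and by continuity for $\tau=0$. Hence $\lambda$ is carried by the indices at which $a_i-\psi_0(z_i)$ is minimal. After adding a constant, $\psi_0$ is a solution.

(ii) Let $\psi$ be a solution and $\psi'$ a subsolution. Then $v(z_i)\le0$ whenever $\lambda_i>0$. Thus
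$$\int v_+\,d\nu_{\psi'}\ge\int v_+\,d\sigma=\int v_+\,d\nu_\psi .$$
On the other hand $v_+\circ T_{\psi'}\le h_+\le v_+\circ T_\psi$ by \eqref{hv}. So equality holds a.e., and $\Theta_{\psi'}(x,T_\psi x)=0$ for a.e.~$x\in\{h>0\}$. At such a point both $\psi^\cc$ and $(\psi')^\cc$ are touched from below by $-\cc(\cdot,T_\psi x)$ plus a constant. Therefore $\nabla h_+=0$ a.e., and $h_+$ is constant. It vanishes on $U_\psi(z_i)$ if $\lambda_i>0$. Hence $h\le0$, that is, $\psi'\le\psi$.

(iii) Uniqueness, monotonicity and \eqref{contr} follow from (ii). Solutions are equi-Lipschitz, they are bounded for bounded $a$, and limits of solutions are solutions. This gives the continuity.
\end{proof}

\subsection{A Stability Estimate}

Estimates of the following type, in a stronger $L^2$-form, are due to Delalande and M\'erigot \cite{DM}; see \cite{KLM} for manifolds. The version which we need has a short proof.

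\begin{lemma}\label{stab}
For all $\psi,\psi'\in\K$,
$$\Big(\iint|h(x)-h(x')|\,d\mm(x)\,d\mm(x')\Big)^2\le C\int v\,d(\nu_\psi-\nu_{\psi'}).$$
\end{lemma}

\begin{proof}
Denote the last integral by $D$ and put $T:=T_\psi$. For $x'=\exp_x(l\xi)$,
$$h(x')-h(x)\le\big[v(Tx)-h(x)\big]+\Theta_\psi(x',Tx),$$
and both terms on the right are non-negative. Integrate over $(x,\xi)$ w.r.t.~the normalized Liouville measure on the unit tangent bundle. By \eqref{hv} the first term contributes at most $D$. The second one equals
$$\psi^\cc(x')-\psi^\cc(x)+\cc(x',Tx)-\cc(x,Tx).$$
It contributes at most $Cl^2$, because $x'$ has law $\mm$, the cost is uniformly semiconcave, and $\xi$ is symmetric.

Since $h(x')-h(x)$ has mean zero, the mean $\omega(l)$ of its modulus is at most $2D+Cl^2$. The function $\omega$ is subadditive by invariance of the Liouville measure. Thus $\omega(l)\le2kD+C/k$ for all $l\le\diam\M$ and all integers $k\ge1$. As $D\le C$, this gives $\omega(l)\le C\sqrt D$. Integration in polar coordinates yields the claim.
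\end{proof}

\section{Test Plans}

\subsection{Lower Bounds for the Carr\'e du Champ}

The \emph{action} of a curve $(\mu_t)_{t\in[0,1]}$ in $(\cP(\M),\W_2)$ is $\cA(\mu_\cdot):=\int_0^1|\dot\mu_t|^2dt$ if the curve is absolutely continuous, and $+\infty$ otherwise.

\begin{definition}
A \emph{test plan} is a random curve with bounded action such that $\mathrm{law}(\mu_t)\le C\,\PP^\beta$ for some $C$ and all $t\in[0,1]$.
\end{definition}

By \cite{FSS}, $\cE_\W$ is the Cheeger energy of $(\cP(\M),\W_2,\PP^\beta)$; see \cite[Thm.~4.7, Cor.~4.8]{St24}. In particular, every $1$-Lipschitz function $f$ lies in $\cF_\W$ and has $\Gamma_\W(f)\le1$. By \cite[Thm.~6.2]{AGS}, $\Gamma_\W(f)^{1/2}$ is a weak upper gradient. That is, for every Borel function $f\in\cF_\W$ and every test plan,
\begin{equation}\label{wug}
|f(\mu_1)-f(\mu_0)|\le\int_0^1\Gamma_\W(f)^{1/2}(\mu_t)\,|\dot\mu_t|\,dt\qquad\text{a.s.}
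\end{equation}
We shall also use that $\PP^\beta$ has full support \cite[Thm.~3.2]{St24}.

\subsection{Bounded Densities}

Let $(z_j)$ be i.i.d.~with law $\mm$, and let $(\tau_j)$ be an independent i.i.d.~sequence with law $\mathrm{Beta}(1,\beta)$. According to \cite{Se}, $\Q^\beta$ is the law of
\begin{equation}\label{stick}
\sum_{j\ge1}\lambda_j\delta_{z_j},\qquad\lambda_j:=\tau_j\prod_{k<j}(1-\tau_k).
\end{equation}
For each $\gamma>0$, the mean of $\big(\sum_{k\ge j}\lambda_k\big)^\gamma$ decays geometrically in $j$. For each $N$, the measure \eqref{stick} can be written as
\begin{equation}\label{split}
\sum_{i=1}^N\lambda_i\delta_{z_i}+s\,\zeta,\qquad s:=1-\sum_{i=1}^N\lambda_i .
\end{equation}
Here $(z_i)_{i\le N}$, $(\lambda_i)_{i\le N}$ and $\zeta$ are independent, and $\zeta$ has law $\Q^\beta$. On $\{\lambda_i>0,\ s>0\}$ the vector $(\lambda_i)_{i\le N}$ has the Lebesgue density
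\begin{equation}\label{dens}
\beta^Ns^{\beta-1}\prod_{i=1}^{N-1}(1-\lambda_1-\dots-\lambda_i)^{-1}\ \ge\ \beta^Ns^{\beta-1}.
\end{equation}

We now replace the weights by the values of the potential. Equip the set of quadruples $\omega=(z,a,s,\zeta)\in\M^N\times\R^N\times(0,1)\times\cP(\M)$ with the measure
$$\Pi:=\mm^{\otimes N}\otimes da\otimes ds\otimes\Q^\beta ,$$
and put $\mu[\omega]:=\mu_{\psi[z,a,s\zeta]}$. Let $\Omega_{N,L}$ be the set of all $\omega$ with distinct $z_i$, with $|a|_\infty\le L$ and $s\ge1/L$, and such that all weights $\lambda_i$ of $\psi[z,a,s\zeta]$ are at least $1/L$.

\begin{lemma}\label{compr}
The image of $\Pi|_{\Omega_{N,L}}$ under $\omega\mapsto\mu[\omega]$ is bounded by a multiple of $\PP^\beta$.
\end{lemma}

\begin{proof}
Consider two points of $\Omega_{N,L}$ which differ only in their components $a,a'$. Let $\psi,\psi'$ be the solutions and $\lambda,\lambda'$ their weights. Then $v(z_i)=a_i'-a_i$. By \eqref{hv}, $h\le\min_i v(z_i)$ on a set of measure at least $1/L$, and $h\ge\max_i v(z_i)$ on another such set. Lemma \ref{stab} gives
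$$L^{-4}\,\big(\osc(a'-a)\big)^2\le C\,\osc(a'-a)\cdot|\lambda-\lambda'|_1 .$$
Hence the map $a\mapsto(a_1,\lambda_1,\dots,\lambda_{N-1})$ has a Lipschitz inverse on its image, uniformly in $(z,s,\zeta)$. It thus sends Lebesgue measure to a measure with bounded density. Integrate out $a_1\in[-L,L]$, replace the variable $s$ by $\lambda_N$, and compare with \eqref{split} and \eqref{dens}.
\end{proof}

\subsection{Bounded Action}

\begin{lemma}\label{saddle}
Let $w_t$, $t\in[0,1]$, be $L$-Lipschitz functions on $\M$ with $|w_t|\le L$ and $\Delta w_t\ge-L$ in the sense of distributions. Let $K>0$ and assume that $u_t:=e^{Kw_t}$ satisfies
$$|u_t-u_{t'}|\le\epsilon\,|t-t'|,\qquad u_{t+\tau}+u_{t-\tau}-2u_t\le\epsilon\,\tau^2$$
whenever the times involved lie in $[0,1]$. Then $t\mapsto\nabla w_t$ is absolutely continuous in $L^2(\mm)$, and
$$\int_0^1\|\partial_t\nabla w_t\|_{L^2}^2\,dt\le C(K,L)\,(\epsilon+\epsilon^2).$$
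\end{lemma}

\begin{proof}
We have $\Delta u_t+L'\ge0$ with $L'=L'(K,L)$. If $u$ is smooth, then two integrations by parts give
\begin{align*}
\int_0^1\!\!\int|\nabla\partial_tu|^2\,d\mm\,dt
&=\int_0^1\!\!\int\partial_t^2u\,(\Delta u+L')\,d\mm\,dt-\Big[\int\partial_tu\,(\Delta u+L')\,d\mm\Big]_{0}^{1}\\
&\le3L'\epsilon ,
\end{align*}
since $\Delta u_t+L'$ is non-negative with integral $L'$. The heat semigroup in space and mollification in time preserve the bounds on $\partial_tu$, $\partial_t^2u$ and $\Delta u$. By weak lower semicontinuity the estimate therefore holds in general. The curve $t\mapsto\nabla u_t$ is weakly continuous, so it coincides with its absolutely continuous representative. Finally, $u\,\partial_t\nabla w=K^{-1}\partial_t\nabla u-\partial_tu\,\nabla w$.
\end{proof}

If $w_t\in\K$, then the lemma bounds the action of $t\mapsto\mu_{w_t}$ by $C(\epsilon+\epsilon^2)$. Indeed, $\W_2(\mu_\psi,\mu_{\psi'})\le C\|\nabla\psi-\nabla\psi'\|_{L^2}$.

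\section{Positive Curvature and Convexity}

\subsection{Good Vectors}

Let $I_y\subset T_y\M$ be the open injectivity domain, and let $J_y$ be the Jacobian of $\exp_y$.

\begin{definition}
A vector $P\in I_y$ is \emph{good} if
\begin{enumerate}[\rm (i)]
\item for all non-zero $\xi,q\in T_y\M$ with $\langle\xi,q\rangle=0$,
$$\mathfrak S_P(\xi,q):=-\frac{\partial^4}{\partial\tau^2\,\partial\theta^2}\Big|_{\tau=\theta=0}\cc\big(\exp_y(P+\tau q),\exp_y(\theta\xi)\big)>0;$$
\item the Hessian of $\log J_y$ at $P$ is negative definite.
\end{enumerate}
A function $\psi\in\K$ is \emph{regular} if $\psi$ and $\psi^\cc$ are smooth. It is \emph{admissible} if in addition $\nabla\psi(y)$ is good for all $y$.
\end{definition}

Condition (i) is the strict condition of Ma, Trudinger and Wang \cite{MTW}. The good vectors form an open subset of $T\M$.

\begin{lemma}\label{good}
\begin{enumerate}[\rm (i)]
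\item If all sectional curvatures at $y$ are positive, then $0\in T_y\M$ is good.
\item On a model space, every $P\in I_y$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For orthonormal $\xi,q$ the number $\mathfrak S_0(\xi,q)$ is $\frac23$ times the sectional curvature \cite{L09}. Moreover $\log J_y(p)=-\frac16\mathrm{Ric}(p,p)+O(|p|^3)$.

(ii) The first condition holds on the sphere by \cite[Thm.~2.2]{L11}. It is inherited by Riemannian submersion quotients \cite{KM}. In the usual normalization, $I_y$ is a ball of radius $\pi$ or $\pi/2$, and
$$J_y(p)=\Big(\frac{\sin|p|}{|p|}\Big)^{n-1}\cos^k|p|,$$
where $k=0$ for spheres and real projective spaces, $k=1$ in the complex case and $k=3$ in the quaternionic case. The functions $\log(\sin l/l)$ and $\log\cos l$ are even and have negative second derivatives. This gives the second condition.
\end{proof}

Let $\psi$ be regular. Then $g:=\exp(\nabla\psi)$ is a diffeomorphism with inverse $T_\psi$, and $\Theta_\psi$ vanishes exactly on $\{x=g(y)\}$. The function $\cc(g(y),\cdot)$ is touched from below at $y$ by a smooth function. Hence $\nabla\psi(y)\in I_y$ by \cite[Prop.~2.5]{CMS}, and $\Theta_\psi$ is smooth near its zero set. Differentiating the identity $(\nabla_y\Theta_\psi)(g(y),y)=0$ shows that its $y$-Hessian there is invertible, hence positive definite.

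\begin{lemma}\label{ift}
Let $(\bar\mu_t)$ be a smooth family of probability measures with smooth positive densities, and write $\bar\mu_t=\mu_{\bar\psi_t}$ with $\int\bar\psi_t\,d\mm=0$. The set of all $t$ for which $\bar\psi_t$ is admissible is open, and there $\bar\psi_t(y)$ is smooth in $(t,y)$.
\end{lemma}

\begin{proof}
This is standard, cf.~\cite{De}. The equation for the potential is $\frac{d\bar\mu_t}{d\mm}(g)\cdot\mathrm{Jac}\,g=1$. Its linearization at a regular solution is elliptic and has no zero order term. It is thus an isomorphism between H\"older spaces of functions with mean zero, and the implicit function theorem applies. The nearby solutions are $\cc$-convex, because a unique non-degenerate minimum persists under small perturbations.
\end{proof}

\subsection{Moving Frames}

A \emph{frame} consists of a smooth family $(\bar\psi_t)_{t\in[0,1]}$ of regular potentials, a smooth family $(\Phi_t)_{t\in[0,1]}$ of $\mm$-preserving diffeomorphisms, and a compact set $Y\subset\M$ such that $\nabla\bar\psi_t(\Phi_ty)$ is good for all $t$ and all $y\in Y$. The frame is \emph{static} if $\bar\psi_t\equiv0$ and $\Phi_t\equiv\mathrm{id}$. In the rest of this section, constants depend only on the frame.

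For $y,y'\in\M$ and $p\in T_y\M$ put
\begin{align*}
b_t(x,y)&:=\Theta_{\bar\psi_t}(x,\Phi_ty),\\
X_t(y,p)&:=\exp_{\Phi_ty}\Big(\nabla\bar\psi_t(\Phi_ty)+\big(D\Phi_t(y)^*\big)^{-1}p\Big),\\
H_{y,y'}(t,p)&:=b_t\big(X_t(y,p),y\big)-b_t\big(X_t(y,p),y'\big).
\end{align*}
For small $p$ we have $-(\nabla_yb_t)(X_t(y,p),y)=p$. Let $\JJ_t(y,p)\,dp$ be the pull-back of $\mm$ under $X_t(y,\cdot)$.

\begin{lemma}\label{frame}
There are positive constants $K,\kappa,r,r_0,\eta,C$ such that $E_{y,y'}:=\exp(KH_{y,y'})$ has the following properties for all $t$, all $y$ and all $|p|\le r_0$.
\begin{enumerate}[\rm (i)]
\item If $y'=\exp_y\xi$ with $|\xi|\le r$, then
\begin{gather*}
E\le1+K\langle p,\xi\rangle-2\kappa|\xi|^2,\qquad|\partial_pE|\le C|\xi|,\\
|\partial_tE|+|\partial_t^2E|+|\partial_t\partial_pE|\le C|\xi|^2 .
\end{gather*}
\item If moreover $y\in Y$, then $\partial_p^2E\ge\kappa|\xi|^2\,\mathrm{Id}$ and $-\partial_p^2\log\JJ_t\ge\kappa\,\mathrm{Id}$.
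\item If $\dd(y,y')\ge r$, then $E\le e^{-K\eta}$.
\item $X_t(y,\cdot)$ maps $\{|p|\le r_0\}$ diffeomorphically onto a set which contains $\{b_t(\cdot,y)\le\eta\}$.
\end{enumerate}
The radii $r$ and $r_0$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
For small $p$ and $\xi$ the function $H$ is smooth. Its Taylor expansion in $\xi$ begins with $\langle p,\xi\rangle$, which is linear in $p$ and independent of $t$. This gives the bounds on the derivatives in (i). It also gives
$$\partial_p^2H(q,q)=\tfrac12\,\mathfrak S_P\big(D\Phi_t\,\xi,\ (D\Phi_t^*)^{-1}q\big)+O(|\xi|^3|q|^2),$$
where $P$ is the argument of $\exp$ in the definition of $X_t$. The scalar product of the two arguments of $\mathfrak S_P$ is $\langle\xi,q\rangle$. By compactness there are $K,\kappa'>0$ such that, for $y\in Y$ and small $p$, the leading term is at least $\kappa'|\xi|^2|q|^2-K\langle\xi,q\rangle^2$. (Quantitative forms of this kind go back to \cite{LV}.) Since $\partial_pH\cdot q=\langle\xi,q\rangle+O(|\xi|^2|q|)$, we obtain
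$$\partial_p^2E(q,q)=KE\,\big[\partial_p^2H(q,q)+K(\partial_pH\cdot q)^2\big]\ge KE\,(\kappa'-C|\xi|)\,|\xi|^2|q|^2 .$$
Furthermore, $\JJ_t(y,p)$ is a constant multiple of $J_{\Phi_ty}(P)$. This proves (ii) for small $r,r_0,\kappa$.

At $p=0$, $\xi=0$, the $\xi$-Hessian of $E$ is $-K$ times the $y$-Hessian of $b_t$, and so it is negative definite. This gives the first inequality in (i), again for small $r,r_0,\kappa$.

Now fix $r$. The function $b_t(x,y)\ge0$ is continuous in all variables and vanishes only for $x=X_t(y,0)$. Hence (iii) and (iv) hold if we decrease first $r_0$ and then $\eta$.
\end{proof}

We call a continuous function $u=e^{Kw}$ \emph{flat} if $\osc w<\eta$. Sums and positive multiples of flat functions are flat. At time $t$, we let $u$ \emph{represent} the function
\begin{equation}\label{repr}
\psi=\bar\psi_t+w\circ\Phi_t^{-1}.
\end{equation}
For flat $u$ define the compact sets and the numbers
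\begin{align*}
S_tu(y)&:=\big\{|p|\le r_0:\ u(y')\ge u(y)\,E_{y,y'}(t,p)\ \text{ whenever }\dd(y,y')\le r\big\},\\
V_tu(y)&:=\int_{S_tu(y)}\JJ_t(y,p)\,dp .
\end{align*}
They do not change if $u$ is multiplied by a positive constant.

\begin{lemma}\label{cells}
\begin{enumerate}[\rm (i)]
\item If $u$ is flat and represents $\psi$ at time $t$, then
$$U_\psi(\Phi_ty)=X_t\big(y,S_tu(y)\big),\qquad\mm\big(U_\psi(\Phi_ty)\big)=V_tu(y).$$
\item Let $u_1,u_2$ be flat, $u:=u_1+u_2$, $y\in Y$ and $\theta_k:=u_k(y)/u(y)$. Then
$$S_tu(y)\supset\theta_1S_tu_1(y)+\theta_2S_tu_2(y),\qquad V_tu(y)\ge V_tu_1(y)^{\theta_1}\,V_tu_2(y)^{\theta_2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $x$ lies in $U_\psi(\Phi_ty)$ if and only if $y$ minimizes $w+b_t(x,\cdot)$. As $b_t(x,\cdot)$ has a zero, this forces $b_t(x,y)\le\osc w$. Then $x=X_t(y,p)$ with $|p|\le r_0$ by Lemma \ref{frame}(iv). For such $x$, minimality means that $u(y')\ge u(y)E_{y,y'}(t,p)$ for all $y'$. For $\dd(y,y')\ge r$ this inequality is automatic, and strict, by Lemma \ref{frame}(iii).

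(ii) The inclusion follows from the convexity of $E$ in $p$. The inequality then follows from the log-concavity of $\JJ_t(y,\cdot)$ and the Pr\'ekopa--Leindler inequality.
\end{proof}

\subsection{Approximate Convexity in Time}

Now let $Y=\M$, and let $\sigma=\sum_j\sigma_j\delta_{y_j}$ be a discrete measure with distinct atoms. Denote by $\cS_t$ the set of all flat $u$ such that
$$S_tu(y)\neq\emptyset\quad\forall y,\qquad\qquad V_tu(y_j)\ge\sigma_j\quad\forall j .$$
By Lemma \ref{cells}(i), this says that the function \eqref{repr} satisfies $\psi\in\K$ and $\nu_\psi\ge(\Phi_t)_*\sigma$. Each set $\cS_t$ is convex by Lemma \ref{cells}(ii). We want to average elements which belong to \emph{different} times. The error will be absorbed by a sum of cones, in the spirit of Aleksandrov's barriers.

\begin{lemma}\label{barrier}
Let $\epsilon\in(0,\frac12]$. If $\sum_j\sigma_j^{1/n}$ is sufficiently small, depending only on $\epsilon$ and the frame, then there are a flat function $\chi$ with $1-\epsilon\le\chi\le1$ and non-empty compact sets $D(y)\subset\{|p|\le r_0\}$ such that
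$$\chi(y')\ge\chi(y)\,\big[E_{y,y'}(t,p)+\kappa\,\dd^2(y,y')\big],\qquad\int_{D(y_j)}\JJ_t(y_j,p)\,dp\ge e\cdot\sigma_j$$
for all $t$, all $j$, all $p\in D(y)$ and $\dd(y,y')\le r$. In particular, $\chi\in\cS_t$ for all $t$.
\end{lemma}

\begin{proof}
Embed $\M$ isometrically into a Euclidean space and put
$$\chi(y):=1-\epsilon+C_0\sum_j\sigma_j^{1/n}\,|y-y_j| .$$
On the ambient space this function is convex, with Lipschitz constant at most $\Sigma:=C_0\sum_j\sigma_j^{1/n}$. Let $D(y)$ consist of the tangential components of its subgradients at $y$, divided by $K\chi(y)$.

For small $\Sigma$ the function $\chi$ is flat and at most $1$ on $\M$, and $D(y)\subset\{|p|\le r_0\}$. For $p\in D(y)$,
$$\chi(\exp_y\xi)\ge\chi(y)\big[1+K\langle p,\xi\rangle-C\Sigma|\xi|^2\big].$$
By Lemma \ref{frame}(i), the first inequality follows if $C\Sigma\le\kappa$. The set $D(y_j)$ contains a ball of radius $C_0\sigma_j^{1/n}/K$. So the second inequality holds for a suitable $C_0$ which depends only on the frame.
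\end{proof}

\begin{proposition}\label{key}
There is a constant $\Lambda$, depending only on the frame, with the following property. Let $\sigma,\chi$ be as in Lemma \ref{barrier}, let $t,t_1,t_2\in[0,1]$, and let $u_k\in\cS_{t_k}$ with $u_k\le2$ for $k=1,2$. If $\delta>0$ satisfies
\begin{equation}\label{delta}
(t_1-t)^2\le\delta,\qquad (t_2-t)^2\le\delta,\qquad\big\|(t_1-t)u_1+(t_2-t)u_2\big\|_\infty\le\delta,
\end{equation}
then
$$u:=u_1+u_2+\Lambda\delta\,\chi\ \in\ \cS_t .$$
\end{proposition}

\begin{proof}
(i) Let $F$ be a smooth function on $[0,1]\times\{|p|\le r_0\}$ with $\partial_p^2F\ge\kappa\,\mathrm{Id}$ and $|\partial_tF|+|\partial_t^2F|+|\partial_t\partial_pF|\le C$. Then $(t',p)\mapsto F(t',p)+C_1(t'-t)^2$ is jointly convex for $C_1:=C+C^2/\kappa$. Apply Jensen's inequality, and then replace the mean time by $t$. For convex weights $\theta_k$ and points $(t_k,p_k)$ this gives
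\begin{equation}\label{jensen}
F\Big(t,\sum_k\theta_kp_k\Big)\le\sum_k\theta_kF(t_k,p_k)+C_1\mathfrak e,
\end{equation}
where $\mathfrak e:=\sum_k\theta_k(t_k-t)^2+\big|\sum_k\theta_k(t_k-t)\big|$. By Lemma \ref{frame}, this applies with one and the same constant $C_1$ to $F=-\log\JJ_\cdot(y,\cdot)$ and, for $0<\dd(y,y')\le r$, to $F=E_{y,y'}/\dd^2(y,y')$.

(ii) The function $u$ is flat. Fix $y$ and put $u_3:=\Lambda\delta\chi$, $t_3:=t$ and $\theta_k:=u_k(y)/u(y)$ for $k=1,2,3$. By \eqref{delta} and since $\chi\ge\frac12$,
$$\mathfrak e\le\frac{5\delta}{u(y)}\le\frac{10}\Lambda\,\theta_3 .$$
Choose $\Lambda:=10\,C_1/\min(\kappa,1)$. Then $C_1\mathfrak e\le\min(\kappa,1)\,\theta_3$.

(iii) Let $p_k\in S_{t_k}u_k(y)$ for $k=1,2$, let $p_3\in D(y)$, and put $p:=\sum_k\theta_kp_k$. For $\dd(y,y')\le r$, by \eqref{jensen},
$$\frac{u(y')}{u(y)}\ge\sum_k\theta_kE_{y,y'}(t_k,p_k)+\theta_3\,\kappa\,\dd^2(y,y')\ge E_{y,y'}(t,p).$$
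Thus $p\in S_tu(y)$, and in particular this set is not empty. Again by \eqref{jensen},
$$\JJ_t(y,p)\ge e^{-\theta_3}\prod_k\JJ_{t_k}(y,p_k)^{\theta_k}.$$
For $y=y_j$ the Pr\'ekopa--Leindler inequality therefore yields
\[V_tu(y_j)\ge e^{-\theta_3}\,\sigma_j^{\theta_1}\,\sigma_j^{\theta_2}\,(e\,\sigma_j)^{\theta_3}=\sigma_j .\qedhere\]
\end{proof}

\subsection{Two Classes of Manifolds}

\begin{definition}
Let $\eta\in(0,\infty]$. We say that $\M$ has property $(\mathsf P_\eta)$ if the following two conditions hold.
\begin{enumerate}[\rm (a)]
\item If $\psi\in\K_\eta$ and $\mu_\psi$ has a smooth positive density, then $\psi$ is admissible.
\item There is $K>0$ such that, for all $\psi_1,\psi_2\in\K_\eta$, the function $\psi$ defined by $e^{K\psi}=e^{K\psi_1}+e^{K\psi_2}$ is $\cc$-convex and satisfies, for all $y$,
$$\nu_\psi(\{y\})\ge\nu_{\psi_1}(\{y\})^{\theta_1}\,\nu_{\psi_2}(\{y\})^{\theta_2},\qquad\theta_k:=e^{K(\psi_k-\psi)(y)} .$$
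\end{enumerate}
\end{definition}

\begin{proposition}\label{classes}
\begin{enumerate}[\rm (i)]
\item Every model space has property $(\mathsf P_\infty)$.
\item If $\M$ has positive sectional curvature, then it has property $(\mathsf P_\eta)$ for some $\eta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On the sphere, the optimal potentials between smooth positive densities are smooth \cite[Thm.~2.4]{L11}. The other model spaces are quotients of a sphere by a compact group which acts freely and isometrically. Lifting functions to the sphere commutes with $\cc$-conjugation, and the lift of $\psi$ is the potential of the invariant lift of $\mu_\psi$. So smoothness descends, cf.~\cite{KM}. Together with Lemma \ref{good}(ii), this gives (a).

Kim and McCann \cite{KM} proved that on spheres and their Riemannian submersion quotients the functions
$$p\mapsto\cc(\exp_yp,y)-\cc(\exp_yp,y')$$
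are convex, for all $y$ and $y'$, on the injectivity domain. By continuity they are convex on the closed ball $\bar I_y$, and so are their exponentials. Since $J_y$ is log-concave, the proof of Lemma \ref{cells}(ii) applies to the sets $\{p\in\bar I_y:\exp_yp\in U_\psi(y)\}$. It gives (b) with $K=1$. (That such convexity passes to the set $\K$ was observed in \cite{FKM}.)

(ii) By Lemma \ref{good}(i) there is a static frame with $Y=\M$. Take $r_0$ so small that all vectors of length at most $3r_0$ are good, and let $\eta_0$ be the constant $\eta$ of Lemma \ref{frame}. Lemma \ref{cells} gives (b) for $\eta_0$. It also shows that $\exp(\nabla\psi)$ moves points by at most $r_0$ if $\psi\in\K_{\eta_0}$.

Choose $\eta\le\eta_0$ and $\delta>0$ with $\cP_\eta\subset\BB_\delta(\mm)\subset\cP_{\eta_0}$, and let $\mu\in\cP_\eta$ have a smooth positive density. By convexity of $\W_2^2$, the measures $(1-\tau)\mm+\tau\mu$, $\tau\in[0,1]$, stay in $\BB_\delta(\mm)$. We use the continuity method as in \cite{De} and \cite[Section 5]{L11}.

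The set of all $\tau$ with an admissible potential contains $0$, and it is open by Lemma \ref{ift}. The corresponding optimal maps send $B_{r_0}(y)$ into $B_{2r_0}(y)$. On the product of these balls the cost is smooth and satisfies the strict Ma--Trudinger--Wang condition uniformly. Under this condition, \cite[Thm.~4.1]{MTW} bounds the second derivatives of a smooth solution at interior points, in terms of the cost, the $C^2$-norms of the densities and their lower bounds. The Evans--Krylov and Schauder estimates then bound all higher derivatives, uniformly in $\tau$. Hence the set is also closed, and (a) follows.
\end{proof}

\section{Following a Prescribed Curve}

\begin{theorem}\label{shadow}
Let $(\bar\psi_t)_{t\in[0,1]}$ be a smooth family of admissible potentials, and put $\bar\mu_t:=\mu_{\bar\psi_t}$. For every $\gamma>0$ there is a test plan $(\mu_t)$ such that almost surely
$$\sup_t\W_2(\mu_t,\bar\mu_t)\le\gamma,\qquad\cA(\mu_\cdot)\le\cA(\bar\mu_\cdot)+\gamma .$$
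\end{theorem}

\begin{proof}
(i) \emph{The frame.} Put $g_t:=\exp(\nabla\bar\psi_t)$. Let $\vartheta_t$ be a smooth solution of $\partial_t\bar\mu_t+\mathrm{div}(\bar\mu_t\nabla\vartheta_t)=0$, and define diffeomorphisms $G_t$ by $\partial_tG_t=\nabla\vartheta_t\circ G_t$ and $G_0=g_0$. Then, cf.~\cite{Ot},
$$(G_t)_*\mm=\bar\mu_t,\qquad\int_0^1\|\partial_tG_t\|^2_{L^2(\mm)}\,dt=\cA(\bar\mu_\cdot).$$
The maps $\Phi_t:=g_t^{-1}\circ G_t$ preserve $\mm$; thus $G_t=g_t\circ\Phi_t$ is the polar factorization of \cite{Mc}. We work in the frame given by $\bar\psi_t$, $\Phi_t$ and $Y=\M$. Note that $X_t(y,0)=G_t(y)$.

Let $\epsilon\in(0,\frac12]$ satisfy $8\Lambda\epsilon\le1$ and $\frac{1+\epsilon}{1-\epsilon}<e^{K\eta}$. The constants $C$ below depend only on the frame.

\smallskip
(ii) \emph{The random curve.} For a quadruple $\omega=(z,\alpha,s,\zeta)$ put
$$\omega_t:=\Big((\Phi_tz_i)_i,\ \big(\bar\psi_t(\Phi_tz_i)+\alpha_i\big)_i,\ s,\ (\Phi_t)_*\zeta\Big).$$
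Since $\Phi_t$ preserves $\mm$, and hence $\Q^\beta$, the map $\omega\mapsto\omega_t$ preserves $\Pi$. Let $\psi_t$ be the solution of the obstacle problem for $\omega_t$, and set
$$\mu_t:=\mu[\omega_t],\qquad w_t:=(\psi_t-\bar\psi_t)\circ\Phi_t,\qquad u_t:=e^{Kw_t},\qquad\sigma:=s\zeta .$$
The functions $w_t$ are Lipschitz and semiconvex, with constants which depend only on the frame, and $w_t(z_i)\le\alpha_i$.

Fix $L_0$ such that, with positive $\Q^\beta$-probability, $\zeta$ is discrete and $\sum_y\zeta(\{y\})^{1/n}\le L_0$. This is possible by \eqref{stick}. Given distinct points $z_1^0,\dots,z_N^0$ and $\epsilon_1>0$, let $\Omega^*$ be the set of all $\omega$ with such a $\zeta$ and with
$$\dd(z_i,z_i^0)\le\epsilon_1,\qquad0\le\alpha_i\le\epsilon_1,\qquad\epsilon_1/2\le s\le\epsilon_1 .$$
We choose the $z_i^0$ sufficiently dense in $\M$, and then $\epsilon_1$ sufficiently small, so that the following holds for all $\omega\in\Omega^*$ and all $t$:
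\begin{itemize}
\item $u_t\le1+\epsilon$;
\item $\sigma$ admits a barrier $\chi$ as in Lemma \ref{barrier};
\item $\omega_t\in\Omega_{N,L}$ for some fixed $L$.
\end{itemize}
The first property follows from the Lipschitz bound, and the second one from $\sum_j\sigma_j^{1/n}\le\epsilon_1^{1/n}L_0$. For the third one, consider the limit case $z=z^0$, $\alpha=0$, $s=0$. There $\psi_t^\cc=\bar\psi_t^\cc-\min_ib_t(\cdot,z_i^0)$. The $i$-th weight is the volume of the set on which the minimum is attained by the index $i$. This set contains a neighborhood of $G_t(z_i^0)$, so the weight is positive. The property now follows from the continuity in Proposition \ref{obstacle} and the compactness of $[0,1]$.

Let $\omega$ be distributed according to the normalized restriction of $\Pi$ to $\Omega^*$. By Lemma \ref{compr}, the laws of the $\mu_t$ are bounded by a fixed multiple of $\PP^\beta$. It remains to estimate the curve for fixed $\omega\in\Omega^*$.

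\smallskip
(iii) \emph{Almost concavity.} Every $u\in\cS_t$ with $u(z_i)\le e^{K\alpha_i}$ for all $i$ represents a subsolution for $\omega_t$. By Proposition \ref{obstacle} it satisfies $u\le u_t$. This applies to $\chi$, since $\chi\le1$ and $\alpha_i\ge0$. Hence
$$1-\epsilon\le\chi\le u_t\le1+\epsilon .$$
In particular $u_t$ is flat, and so $u_t\in\cS_t$.

Suppose that $u_{t_1},u_{t_2},t$ and $\delta$ satisfy \eqref{delta}. By Proposition \ref{key}, the function
$$\frac{u_{t_1}+u_{t_2}+\Lambda\delta\chi}{2+\Lambda\delta}$$
lies in $\cS_t$. Its value at $z_i$ is at most $e^{K\alpha_i}$. It is therefore bounded by $u_t$, which gives
\begin{equation}\label{almost}
u_{t_1}+u_{t_2}-2u_t\le\Lambda\delta\,(u_t-\chi)\le2\Lambda\epsilon\,\delta .
\end{equation}
First take $t_1=t_2=t'$ and $\delta=4|t-t'|$. Exchanging also the roles of $t$ and $t'$, we get
$$|u_t-u_{t'}|\le4\Lambda\epsilon\,|t-t'| .$$
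Consequently $\|\tau u_{t+\tau}-\tau u_{t-\tau}\|_\infty\le8\Lambda\epsilon\tau^2\le\tau^2$. We may thus take $t_{1,2}=t\pm\tau$ and $\delta=\tau^2$ in \eqref{almost}, and we obtain
$$u_{t+\tau}+u_{t-\tau}-2u_t\le2\Lambda\epsilon\,\tau^2 .$$

\smallskip
(iv) \emph{The action.} Put $p_t:=\nabla w_t$. Lemma \ref{saddle} gives
$$\int_0^1\|\partial_tp_t\|_{L^2}^2\,dt\le C\epsilon .$$
Since $w_t$ is uniformly semiconvex and $\osc w_t\le C\epsilon$, we also have $|p_t|\le C\sqrt\epsilon$ a.e.

By the chain rule $X_t(y,p_t(y))=\exp(\nabla\psi_t)(\Phi_ty)$ for a.e.~$y$. Hence $\mu_t$ is the image of $\mm$ under $y\mapsto X_t(y,p_t(y))$. Comparison with $G_t=X_t(\cdot,0)$ shows that $\W_2(\mu_t,\bar\mu_t)\le C\sqrt\epsilon$. By smoothness of $X$, for $t'<t$ and a.e.~$y$,
$$\dd\big(X_t(y,p_t),X_{t'}(y,p_{t'})\big)\le C|p_t-p_{t'}|+\int_{t'}^t\big(|\partial_\tau G_\tau(y)|+C\sqrt\epsilon\big)\,d\tau .$$
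Taking $L^2(\mm)$-norms, we see that $(\mu_t)$ is absolutely continuous with
$$|\dot\mu_t|\le\|\partial_tG_t\|_{L^2}+C\sqrt\epsilon+C\|\partial_tp_t\|_{L^2}.$$
Thus $\cA(\mu_\cdot)^{1/2}\le\cA(\bar\mu_\cdot)^{1/2}+C\sqrt\epsilon$. For small $\epsilon$ this proves the theorem.
\end{proof}

\section{Intrinsic Metric and Short-Time Asymptotics}

\subsection{Joining Sets of Positive Measure}

Theorem \ref{shadow} gives no control over the exact endpoints of the curve. To treat functions which are merely measurable, we need short test plans between arbitrary nearby sets.

\begin{proposition}\label{join}
Assume $(\mathsf P_\eta)$. Let $\psi_*\in\K_\eta$ with $\min\psi_*=0$, let $\epsilon\in(0,1)$ satisfy $\osc\psi_*+6\epsilon<\eta$, and put
$$\cO_\epsilon:=\{\mu_\psi:\ \psi\in\K,\ \|\psi-\psi_*\|_\infty<\epsilon\}.$$
For all Borel sets $A_0,A_1\subset\cO_\epsilon$ of positive measure, there is a test plan such that almost surely $\mu_0\in A_0$, $\mu_1\in A_1$ and $\cA(\mu_\cdot)\le C\epsilon$. The constant $C$ depends only on $\M$ and $K$.
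\end{proposition}

\begin{proof}
(i) \emph{Common atoms.} Call a triple $(z,s,\zeta)\in\M^N\times(0,1)\times\cP(\M)$ \emph{rich} if, for both $k=0$ and $k=1$, the set
$$\Sigma_k:=\Big\{\lambda\in(0,1)^N:\ \sum_i\lambda_i=1-s,\ \ \Big(\sum_i\lambda_i\delta_{z_i}+s\zeta\Big)^\cc\in A_k\Big\}$$
has positive $(N-1)$-dimensional measure. We claim that, for some $N$, the rich triples have positive $\mm^{\otimes N}\otimes ds\otimes\Q^\beta$-measure.

We argue as in the proof of the Hewitt--Savage law. Let $\nu$ be given by \eqref{stick}, and let $N=2l$. Build $\tilde\nu$ in the same way, after exchanging the first $l$ pairs $(z_j,\tau_j)$ with the next $l$ pairs. The events $\{\nu^\cc\in A_k\}$ can be approximated by events which depend on finitely many pairs. Therefore, as $l\to\infty$,
$$\mathrm{Prob}\big(\nu^\cc\in A_0,\ \tilde\nu^\cc\in A_1\big)\to\PP^\beta(A_0)\,\PP^\beta(A_1)>0 .$$
In the decomposition \eqref{split}, $\nu$ and $\tilde\nu$ have the same $s$, the same $\zeta$ and, up to order, the same $z$. By \eqref{dens} and Fubini's theorem, $\Sigma_0$ has positive measure a.s.~on $\{\nu^\cc\in A_0\}$, and $\Sigma_1$ has positive measure a.s.~on $\{\tilde\nu^\cc\in A_1\}$. This proves the claim.

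\smallskip
(ii) \emph{Concavity.} Fix a rich triple. Up to a null set of triples, the $z_i$ are distinct, and $\zeta$ is discrete and does not charge them. Write $\psi[a]:=\psi[z,a,s\zeta]$, denote the weights by $\lambda(a)$, and consider the open sets
$$Q:=\{a:\ |a_i-\psi_*(z_i)|<\epsilon\ \ \forall i\},\qquad Q^+:=\{a\in Q:\ \lambda_i(a)>0\ \ \forall i\}.$$
Each $\lambda\in\Sigma_0\cup\Sigma_1$ belongs to a potential $\psi$ with $\|\psi-\psi_*\|_\infty<\epsilon$. Then $\psi=\psi[a]$ and $\lambda=\lambda(a)$ for $a:=(\psi(z_i))_i\in Q^+$. By \eqref{contr} it follows that $\|\psi[a]-\psi_*\|_\infty<3\epsilon$, and hence $\psi[a]\in\K_\eta$, for all $a\in Q$.

For $a^0,a^1\in Q$ define $a^t\in Q$ and a function $\tilde\psi_t$ by
$$e^{Ka_i^t}=(1-t)\,e^{Ka_i^0}+t\,e^{Ka_i^1},\qquad e^{K\tilde\psi_t}=(1-t)\,e^{K\psi[a^0]}+t\,e^{K\psi[a^1]}.$$
By property (b), $\tilde\psi_t$ is a subsolution for $a^t$. Thus $\tilde\psi_t\le\psi[a^t]$. In other words, $e^{K\psi[a]}$ is concave on $Q$ in the coordinates $e^{Ka_i}$. By \eqref{contr}, the map $t\mapsto e^{K\psi[a^t]}$ is $C\epsilon$-Lipschitz. According to Lemma \ref{saddle}, the curve $t\mapsto\mu_{\psi[a^t]}$ has action at most $C\epsilon$.

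If $a^0,a^1\in Q^+$, then $\tilde\psi_t(z_i)=a_i^t$, so that $\tilde\psi_t$ touches $\psi[a^t]$ from below at $z_i$. Hence $U_{\tilde\psi_t}(z_i)\subset U_{\psi[a^t]}(z_i)$, and (b) gives
\begin{equation}\label{logc}
\lambda_i(a^t)\ge\lambda_i(a^0)^{1-\theta}\,\lambda_i(a^1)^{\theta},\qquad\theta:=t\,e^{K(a_i^1-a_i^t)} .
\end{equation}
So $e^{Ka_i}\log\lambda_i(a)$ is concave on $Q^+$ in the same coordinates, and $a\mapsto\lambda(a)$ is locally Lipschitz there. This map is invariant under the addition of constants. It thus induces a locally Lipschitz map between $(N-1)$-dimensional domains, which sends null sets to null sets. Therefore, for $k=0,1$, the set $\{a\in Q^+:\lambda(a)\in\Sigma_k\}$ has positive Lebesgue measure.

\smallskip
(iii) \emph{The plan.} Consider all $(z,a^0,a^1,s,\zeta)$ such that $(z,s,\zeta)$ is as in (ii), $s\ge1/L$, and
$$a^k\in Q^+,\qquad\lambda(a^k)\in\Sigma_k,\qquad\min_i\lambda_i(a^k)\ge1/L\qquad(k=0,1).$$
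For large $L$ this set has finite positive measure w.r.t.~$\mm^{\otimes N}\otimes da^0\otimes da^1\otimes ds\otimes\Q^\beta$. Sample from the normalized restriction, and put $\omega_t:=(z,a^t,s,\zeta)$ and $\mu_t:=\mu[\omega_t]$.

By \eqref{logc} we have $\omega_t\in\Omega_{N,L}$ if $L$ is large. For $t\le\frac12$ the injective map $a^0\mapsto a^t$ has a Jacobian which is bounded from below, and for $t\ge\frac12$ the same holds for $a^1\mapsto a^t$. Hence the laws of the $\omega_t$ are bounded by a fixed multiple of $\Pi$. Lemma \ref{compr} completes the proof.
\end{proof}

\subsection{The Sobolev-to-Lipschitz Property}

\begin{theorem}\label{stl}
Assume that $\M$ has property $(\mathsf P_\eta)$ and non-negative Ricci curvature. Then every $f\in\cF_\W$ with $\Gamma_\W(f)\le1$ has a version which is continuous on $\cP_\eta$ and satisfies
$$|f(\mu)-f(\mu')|\le\W_2(\mu,\mu')$$
whenever $\mu$ and $\mu'$ are joined by a minimizing geodesic which lies in $\cP_\eta$.
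\end{theorem}

\begin{proof}
(i) By Proposition \ref{join} and \eqref{wug}, the essential oscillation of $f$ on $\cO_\epsilon$ is at most $C\sqrt\epsilon$. These sets form a basis of open neighborhoods of $\mu_{\psi_*}$, and $\PP^\beta$ has full support. Hence the formula $\mu_{\psi_*}\mapsto\lim_{\epsilon\to0}\esssup_{\cO_\epsilon}f$ defines a continuous version of $f$ on $\cP_\eta$.

(ii) Let $(\hat\mu_t)_{t\in[0,1]}$ be a geodesic from $\mu$ to $\mu'$ in $\cP_\eta$, extended by constants to all $t\in\R$. Apply the heat semigroup for a short time, and then mollify in $t$. The heat semigroup contracts $\W_2$ \cite{RS05}, and $\W_2^2$ is jointly convex. For every $\gamma>0$ we thus obtain a smooth curve $(\bar\mu_t)$ of smooth positive densities in $\cP_\eta$ with
$$\sup_t\W_2(\bar\mu_t,\hat\mu_t)\le\gamma,\qquad\cA(\bar\mu_\cdot)\le\W_2^2(\mu,\mu').$$
By property (a) and Lemma \ref{ift}, Theorem \ref{shadow} applies to this curve. By \eqref{wug} there are $\mu_0,\mu_1$ within distance $2\gamma$ of $\mu,\mu'$, respectively, such that
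$$|f(\mu_1)-f(\mu_0)|^2\le\W_2^2(\mu,\mu')+\gamma .$$
Now let $\gamma\to0$ and use the continuity of $f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{varadhan} and \ref{local}]
For a model space put $\cO:=\cP(\M)$. For a manifold of positive sectional curvature put $\cO:=\BB_\delta(\mm)$, where $\BB_{2\delta}(\mm)\subset\cP_\eta$ with $\eta$ from Proposition \ref{classes}. In the latter case, geodesics between points of $\cO$ stay in $\BB_{2\delta}(\mm)$.

By Proposition \ref{classes} and Theorem \ref{stl}, every $f\in\cF_\W$ with $\Gamma_\W(f)\le1$ has a version which is $1$-Lipschitz on $\cO$. If $f$ is continuous, then it coincides with this version on $\cO$. Conversely, $1$-Lipschitz functions satisfy $\Gamma_\W(f)\le1$. Hence $\dd_\W=\W_2$ on $\cO$.

Hino and Ram\'irez \cite[Thm.~1.1]{HR} proved, for all conservative local symmetric Dirichlet forms on probability spaces, that the limit in \eqref{eq-var} exists and equals $-\frac12\dd(A_0,A_1)^2$, where
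$$\dd(A_0,A_1):=\sup\Big\{\essinf_{A_1}f-\esssup_{A_0}f:\ f\in\cF_\W\cap L^\infty,\ \Gamma_\W(f)\le1\Big\}.$$
For $A_0,A_1\subset\cO$, what we have just shown gives $\dd(A_0,A_1)\le\essinf_{A_0\times A_1}\W_2$. Equality is attained by the $\W_2$-distance from the support of $1_{A_0}\PP^\beta$.
\end{proof}

\paragraph{Related Results}
\begin{itemize}
\item[(i)] In dimension one, the identity $\dd_\W=\W_2$ is derived in \cite{RS09} from the quasi-invariance of $\PP^\beta$ under push-forwards by diffeomorphisms. It concerns continuous functions; see \cite[Ex.~4.10]{DSS}, where the different Sobolev-to-Lipschitz properties and their relation to Varadhan's formula are discussed. In our argument, diffeomorphisms act only on the conjugate measure.
\item[(ii)] Konarovskyi and von Renesse \cite{KR} identify the intrinsic metric and prove Varadhan's formula for a coalescing-fragmentating dynamics on the real line.
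\item[(iii)] Dello Schiavo \cite{DS20} proves a Rademacher theorem for a class of quasi-invariant measures on $\cP(\M)$. This bounds the intrinsic metric from below by $\W_2$. Diffusions over multidimensional spaces with other reference measures are constructed in \cite{DS22,RW}.
\end{itemize}

\section{Motion without Symmetry}

We turn to Theorem \ref{moves}. Let all sectional curvatures at $o\in\M$ be positive. Choose $R>0$ such that $4R$ is less than the injectivity radius and the curvature is positive on $Y:=\bar B_{4R}(o)$. We use the static frame for $Y$ with $r,r_0\le R/2$, and we drop $t$ from its notation. By Lemma \ref{cells}(i),
\begin{equation}\label{near}
U_\psi(y)\subset\bar B_{R/2}(y)\qquad\forall\psi\in\K_\eta,\ y\in\M .
\end{equation}
We shall raise the potential at a single atom near $o$. Convexity is available only on $Y$. So we have to show that the perturbation does not spread beyond $Y$ through the infinitely many light cells.

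\subsection{Localization}

The first lemma adapts Loeper's argument for the H\"older continuity of optimal maps \cite{L09}.

\begin{lemma}\label{small}
For all $\psi\in\K_\eta$, $y\in Y$ and $0<l\le r$,
$$\diam U_\psi(y)\le C\,l^{-1/2}\,\nu_\psi\big(B_l(y)\big)^{1/(2n)} .$$
\end{lemma}

\begin{proof}
Put $u:=e^{K\psi}$. Let $\bar p$ be the midpoint of two points of $Su(y)$ at distance $\ell>0$. By Lemma \ref{frame}(ii), for $\dd(y,y')\le r$,
$$u(y')\ge u(y)\big[E_{y,y'}(\bar p)+\tfrac\kappa8\,\ell^2\,\dd^2(y,y')\big].$$
Let $|p|\le r_0$ and $|p-\bar p|<\ell^2l/C$, where $C$ is large. By Lemma \ref{frame}(i) and (iii), we get $u(y')>u(y)E_{y,y'}(p)$ whenever $\dd(y,y')\ge l$. So all minimizers of $\psi+\cc(\exp_yp,\cdot)$ lie in the open ball $B_l(y)$. Thus $T_\psi$ maps a set of measure at least $(\ell^2l)^n/C$ into this ball.
\end{proof}

\begin{lemma}\label{locality}
Let $\sigma=\sum_j\sigma_j\delta_{y_j}$, let all the points $z_i,y_j$ be distinct, and let $z_1\in B_{R/2}(o)$. Suppose that $a_1<a_1'$ and $a_i=a_i'$ for $i\ge2$. Assume that $\psi:=\psi[z,a,\sigma]$ and $\psi':=\psi[z,a',\sigma]$ lie in $\K_\eta$, that all their weights are positive, and that
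\begin{equation}\label{diam}
\sum_{j:\ y_j\in Y}\diam U_\psi(y_j)<R .
\end{equation}
Then $\psi=\psi'$ outside $B_{3R}(o)$.
\end{lemma}

\begin{proof}
(i) We have $v\ge0$, $h\ge0$, and $v(z_i)=0$ for $i\ge2$. By \eqref{hv}, the open set $\{h>0\}$ is covered up to a null set by $U_\psi(z_1)\subset B_R(o)$ and the cells $U_\psi(y_j)$. By \eqref{near} and \eqref{diam}, the sphere $\partial B_{R'}(o)$ misses all these cells for a set of radii $R'\in(R,2R)$ of positive measure. By Fubini's theorem, $h$ vanishes a.e., hence everywhere, on one of these spheres. Put $O:=\{h>0\}\setminus B_{R'}(o)$. Then $h1_O$ is Lipschitz.

(ii) Let $\mathcal J$ be the set of all $j$ for which $U_\psi(y_j)$ meets $O$. We claim that $U_{\psi'}(y_j)\subset O$ for $j\in\mathcal J$. By \eqref{hv} we have $h\ge v(y_j)>0$ on $U_{\psi'}(y_j)$. For $y_j\notin Y$ the claim thus follows from \eqref{near}. For $y_j\in Y$ consider the set
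$$O_j:=\big\{x=\exp_{y_j}p:\ |p|\le r_0,\ \ \Theta_{\psi'}(x,y_j)<v(y_j)\big\}.$$
It is connected. Indeed, with $u':=e^{K\psi'}$, the function
$$p\mapsto\exp\big(K\,\Theta_{\psi'}(\exp_{y_j}p,y_j)\big)=\max_{\dd(y_j,y')\le r}\ \frac{u'(y_j)}{u'(y')}\,E_{y_j,y'}(p)$$
is convex. The inequality which defines $O_j$ is equivalent to $h(x)>\Theta_\psi(x,y_j)$. Hence $O_j$ lies in $\{h>0\}$, and it contains both $U_{\psi'}(y_j)$ and $U_\psi(y_j)\cap O$. So $O_j\subset O$, which proves the claim.

(iii) The cells $U_\psi(y_j)$, $j\in\mathcal J$, cover $O$ up to a null set, while the cells $U_{\psi'}(y_j)$, $j\in\mathcal J$, are contained in $O$. Both have the volumes $\sigma_j$, and distinct cells overlap in null sets. Hence each of the two families partitions $O$ up to null sets. By \eqref{hv},
$$\int_Oh\,d\mm\le\sum_{j\in\mathcal J}\sigma_j\,v(y_j)\le\int_Oh\,d\mm .$$
Thus $h=v(y_j)$ a.e.~on $U_\psi(y_j)$ for $j\in\mathcal J$. It follows that $\nabla(h1_O)=0$ a.e., and so $O=\emptyset$.

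Finally, let $y\notin B_{3R}(o)$. Any $x\in U_{\psi'}(y)$ lies outside $B_{2R}(o)$, and therefore $v(y)\le h(x)=0$.
\end{proof}

\subsection{A Non-Constant Test Plan}

\begin{proof}[Proof of Theorem \ref{moves}]
(i) Choose distinct points $z_1^0=o,z_2^0,\dots,z_N^0$ with $N\ge2$. The function $\psi[z^0,0,0]$ is non-negative and vanishes at these points, so it lies in $\K_\eta$ if they are sufficiently dense. Its weights are the volumes of the Voronoi cells. By Proposition \ref{obstacle} there is $\epsilon\in(0,R/2)$ with the following property. If $\dd(z_i,z_i^0)$, $|a_i|$ and $\sigma(\M)$ are at most $\epsilon$, then the $z_i$ are distinct, $\psi[z,a,\sigma]\in\K_\eta$, and all weights are at least $\epsilon$.

(ii) Let the $z_i$ be independent and $\mm$-uniform in $B_\epsilon(z_i^0)$. Independently, let $\zeta=\sum_j\zeta_j\delta_{y_j}$ be built as in \eqref{stick}. Let $l_j$ be the minimum of $r$ and the distance from $y_j$ to $\{z_1,\dots,z_N,y_1,\dots,y_{j-1}\}$. The mean of $l_j^{-1/2}$ is at most $C(N+j)$. Since weights and positions are independent, the random variable
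$$Z:=\sum_j l_j^{-1/2}\Big(\sum_{k\ge j}\zeta_k\Big)^{1/(2n)}$$
has finite mean. We condition on an event $\{Z\le L_0\}$ of positive probability.

For $\psi=\psi[z,a,s\zeta]$ we have $\nu_\psi(B_{l_j}(y_j))\le s\sum_{k\ge j}\zeta_k$. By Lemma \ref{small}, there is $s_0\in(0,\epsilon]$ such that \eqref{diam} holds for all $s\le s_0$ and \emph{all} $a$ with $|a|_\infty\le\epsilon$.

(iii) Choose $s\in[s_0/2,s_0]$ and $a\in[-\epsilon,0]^N$ uniformly and independently. Define $a^t\in[-\epsilon,\epsilon]^N$ by
$$e^{Ka_1^t}=e^{Ka_1}+t\,(e^{K\epsilon}-1),\qquad a_i^t=a_i\quad(i\ge2).$$
Put $\psi_t:=\psi[z,a^t,s\zeta]$, $u_t:=e^{K\psi_t}$ and $\mu_t:=\mu_{\psi_t}$. By Lemma \ref{compr}, the laws of the $\mu_t$ are bounded by a fixed multiple of $\PP^\beta$.

For $t_1,t_2\in[0,1]$ consider the flat function $u:=\frac12(u_{t_1}+u_{t_2})$. We claim that $Su(y)\ne\emptyset$ and $Vu(y)\ge s\zeta(\{y\})$ for all $y$. For $y\in Y$ this follows from Lemma \ref{cells}(ii). For $y\notin Y$, Lemma \ref{locality} shows that $u=u_{t_1}$ on $\bar B_r(y)$, and so $Su(y)=Su_{t_1}(y)$.

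Thus $u$ represents a subsolution for $a^{(t_1+t_2)/2}$, and $t\mapsto u_t$ is midpoint concave. It is Lipschitz by \eqref{contr}. According to Lemma \ref{saddle}, $(\mu_t)$ has bounded action. It is therefore a test plan.

(iv) The difference $\psi_t(z_1)-\psi_t(z_2)=a_1^t-a_2$ is strictly increasing in $t$. Hence $\mu_0\ne\mu_1$ almost surely. Countably many functions $f(\mu)=\int\phi\,d\mu$ with smooth $\phi$ separate the points of $\cP(\M)$. For one of them, $f(\mu_0)\ne f(\mu_1)$ with positive probability. By \eqref{wug}, $\cE_\W(f)>0$.
\end{proof}

Strict positivity of the curvature is essential for \eqref{jensen}. On a flat torus $\partial_p^2E$ degenerates in the directions orthogonal to $\xi$, and the mixed derivative $\partial_t\partial_pE$ cannot be absorbed. Under negative curvature even the convexity in Lemma \ref{cells}(ii) is unavailable. Our method therefore does not decide the following.

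\begin{question}
What is $\dd_\W$ on a flat torus? Is $\cE_\W\not\equiv0$ on a closed hyperbolic manifold?
\end{question}

\end{document}
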